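# Three-magnon law for the optical conductivity of spiral Mott insulators

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Goldstone modes of the half-filled triangular Hubbard model are known to absorb at finite wave vector, with a weight that disappears as $q\to0$. We show that the conductivity is gapless at $q=0$ as well. Symmetry forbids a uniform field to create one or two magnons. Three-magnon emission gives ${\rm Re}\,\sigma=\Gamma\omega^7$, and generically $\omega^{2d+3}$ for a spiral on a $d$-dimensional Bravais lattice. We express $\Gamma$ through three couplings and compute them from the total dipole operator, which first appears at order $(t/U)^5$. Spin-wave theory then gives ${\rm Re}\,\sigma\simeq2.4\,(e^2/\hbar)(t/U)^{10}(\hbar\omega/J)^7$. Dilute impurities change the law to $\omega^3$ and do not produce the DC conduction that had been conjectured.

---

A band insulator is transparent below a threshold frequency. A Mott insulator need not be, since Kohn's criterion [1] concerns only the static limit. Côté and Tremblay [2] proposed spiral magnets as examples. In the generalized random-phase approximation (GRPA) they found that the Goldstone modes carry charge and give resonances in $\sigma({\bf q},\omega)$. These resonances lose their weight as $q\to0$, so the pure crystal remains transparent to light in that approximation. They also conjectured that impurities would make the $q=0$ conductivity finite down to zero frequency. In this letter we show that the pure crystal does absorb at $q=0$, by a process absent from the GRPA. We obtain the exponent and amplitude of this absorption, and we show that dilute impurities lower the exponent without making it vanish.

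Consider the half-filled Hubbard model with real hopping on a Bravais lattice in $d\ge2$ dimensions,

$$H=-\sum_{\langle ij\rangle\sigma}t_{ij}\,(c^\dagger_{i\sigma}c_{j\sigma}+{\rm h.c.})+U\sum_in_{i\uparrow}n_{i\downarrow}.\tag{1}$$

We work at zero temperature, with $\hbar$ and the lattice spacing equal to one. Grover [3] has proved that there is a volume-independent charge gap when $U>2(1+\sqrt2)\sum_j|t_{ij}|$. Below this gap an electric field couples to the spins through a total dipole ${\bf P}$, which is a sum of local, spin-rotation-invariant terms. For a system of volume $\mathcal V$,

$${\rm Re}\,\sigma(\omega)=\frac{\pi\omega}{\mathcal V}\sum_n|\langle n|P_x|0\rangle|^2\,\delta(\omega-E_n+E_0).\tag{2}$$

We assume that the ground state is a planar spiral,

$$\langle{\bf S}_i\rangle\propto{\bf e}_1\cos{\bf Q}\cdot{\bf R}_i+{\bf e}_2\sin{\bf Q}\cdot{\bf R}_i ,$$

with $2{\bf Q}$ not a reciprocal lattice vector. We also assume that its three linearly dispersing Goldstone modes are the only gapless excitations. On the triangular lattice this order is well supported numerically [4] but has not been proved. What follows is a derivation within the effective theory of these modes.

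The slow variable is the orthonormal frame ${\bf e}_1,{\bf e}_2,{\bf e}_3$ [5]. Every local rotation-invariant operator is built from

$$a_\mu={\bf e}_2\cdot\partial_\mu{\bf e}_1,\qquad b_\mu={\bf e}_3\cdot\partial_\mu({\bf e}_1-i{\bf e}_2)\tag{3}$$

and their derivatives. Here $\mu$ is either the time index $0$ or a space index $\alpha$. To lowest order $a_\mu=\partial_\mu\phi$ and $b_\mu=\partial_\mu\psi$, where $\phi$ is the in-plane mode and the complex field $\psi$ describes the two out-of-plane modes at $\pm{\bf Q}$. Differentiating Eq. (3) gives

$$\partial_\mu a_\nu-\partial_\nu a_\mu={\rm Im}(b_\mu^*b_\nu),\tag{4}$$

and the curl of $b$ is likewise bilinear in $a$ and $b$.

A lattice translation rotates ${\bf e}_1,{\bf e}_2$ about ${\bf e}_3$, so it multiplies $b$ by $e^{i{\bf Q}\cdot{\bf R}}$. Inversion reverses ${\bf e}_2$ and ${\bf e}_3$, and time reversal reverses ${\bf e}_1$ and ${\bf e}_2$. Their action is therefore

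$$\begin{aligned}\text{inversion:}&\quad a\to-a,\quad b\to-b^*,\quad\text{and a factor $-1$ for each space index},\\ \text{time reversal:}&\quad a\to a,\quad b\to-b,\quad\text{and a factor $-1$ for each time index}.\end{aligned}\tag{5}$$

The density of ${\bf P}$ must be translation invariant, even under time reversal and odd under inversion. Spatial derivatives of local operators drop out of its integral. We list the candidates by their number of derivatives, counting $a$ and $b$ as one each.

There is no term with one derivative: $a_\alpha$ is even under inversion, $a_0$ is odd under time reversal, and $b$ carries momentum.

With two derivatives, Eq. (5) leaves ${\rm Im}(b_\alpha^*b_\beta)$ and $\partial_0a_0$. The first is a spatial derivative by Eq. (4). The equation of motion of $\phi$ turns the second into a divergence, up to terms with three derivatives.

With three derivatives, the terms linear in $a$ are either spatial derivatives or forbidden by Eq. (5). The allowed bilinear terms are $a_\mu\partial_\nu a_\rho$ and ${\rm Re}(b^*_\mu\partial_\nu b_\rho)$, with an even number of time indices. Since the curls are bilinear,

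$$2a_\mu\partial_\nu a_\rho=\partial_\nu(a_\mu a_\rho)+\partial_\rho(a_\mu a_\nu)-\partial_\mu(a_\nu a_\rho)+\text{cubic terms},\tag{6}$$

and the same identity holds for $b$. Only $\partial_0(a_0a_\alpha)$ and $\partial_0{\rm Re}(b_0^*b_\alpha)$ survive the spatial integration. These are time derivatives of the free-field momentum densities, so the equations of motion reduce them to divergences plus cubic terms.

The leading part of ${\bf P}$ is thus cubic. Equation (5) excludes $aaa$ and $a\,{\rm Re}(b^*b)$, and leaves

$$a_\alpha{\rm Im}(b_\beta^*b_\gamma),\qquad a_0{\rm Im}(b_0^*b_\alpha),\qquad{\rm Re}(b_0b_\alpha b_\beta),\qquad{\rm Re}\,b_0^3.\tag{7}$$

The last two are allowed only if $3{\bf Q}$ is a reciprocal lattice vector. In spin-wave language, a single magnon at $q=0$ has zero frequency and a pair $({\bf k},-{\bf k})$ is even under inversion, so the first open channel has three magnons.

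The squared vertex of Eq. (7) scales as $\omega^6$, the three normalization factors as $\omega^{-3}$, and the phase space as $\omega^{2d-1}$. Equation (2) then gives

$${\rm Re}\,\sigma(\omega)\propto\omega^{2d+3}.\tag{8}$$

Magnon interactions carry additional derivatives and contribute only at higher order in $\omega$. No point group forbids the second operator in Eq. (7). Its coefficient can still vanish for other reasons: on bipartite lattices, particle-hole symmetry removes ${\bf P}$ altogether [6]. A microscopic calculation is therefore needed.

We now specialize to the nearest-neighbor triangular lattice, where ${\bf Q}={\bf K}=(4\pi/3,0)$ and $J=4t^2/U$. Bulaevskii, Batista, Mostovoy and Khomskii [6] derived the spin-dependent charge at order $t^3$ and pointed out that it permits sub-gap absorption. Ng and Lee [7] estimated a two-magnon law $\omega^{d+2}$ for a Néel state, and power laws have also been obtained for spin liquids [7,8]. The role of inversion in two-magnon absorption has long been known [9]. One-magnon absorption is known in noncollinear magnets of lower symmetry [10], and three-center magnon absorption has been discussed for a distorted kagome compound [11]. To our knowledge the low-frequency law of the $120^\circ$ state has not been found. The dipole of Ref. [6] sums to zero on this lattice, and the two-magnon channel is closed.

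The low-energy Lagrangian density is [5]

$$\mathcal L=\frac{\chi_1}2\,(a_0^2-c_1^2a_\alpha a_\alpha)+\frac{\chi_2}2\,(|b_0|^2-c_2^2b_\alpha^*b_\alpha).\tag{9}$$

The threefold rotations and the mirror $y\to-y$ preserve the sublattices and act only on space indices. They reduce Eq. (7) to three couplings,

$$P_\alpha=\int d^2x\,\Big[\lambda_1\epsilon_{\alpha\beta}a_\beta\,{\rm Im}(b_x^*b_y)+\lambda_2\,a_0\,{\rm Im}(b_0^*b_\alpha)+\lambda_3T_{\alpha\beta\gamma}{\rm Re}(b_0b_\beta b_\gamma)\Big].\tag{10}$$

The tensor $T$ is symmetric, with $T_{xxx}=-T_{xyy}=1$ and $T_{xxy}=T_{yyy}=0$.

To obtain the $\lambda$'s we need the dipole beyond order $t^3$. Add $\sum_iv_i(n_i-1)$ to $H$, so that ${\bf P}=e\sum_i{\bf R}_i\,\partial H_{\rm eff}/\partial v_i$ at $v=0$ [12]. Particle-hole symmetry makes ${\bf P}$ odd in $t$, and time reversal makes it even in the spins. The midpoint of any two sites is an inversion center, so all constant and two-spin terms cancel. The leading terms therefore contain four spins and are of order $t^5$. They come from two clusters: a pentagon, and a triangle with a pendant bond traversed twice.

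Let ${\bf s}_i=2{\bf S}_i$, $m=U/2$ and $z=i\omega$. The propagator of a singly occupied site is an operator on its spin. A loop through $n\ge3$ distinct sites then contributes

$$H_{\rm loop}=(-t)^n\!\int\!\frac{d\omega}{2\pi}\,{\rm tr}\,(G_1\cdots G_n+G_n\cdots G_1),\qquad G_i=\frac{z-v_i-m\,\boldsymbol\sigma\cdot{\bf s}_i}{(z-v_i)^2-m^2}.\tag{11}$$

For $n=3$ this reproduces the charge of Ref. [6],

$$\delta n_1=2(t/U)^3\,[{\bf s}_1\cdot({\bf s}_2+{\bf s}_3)-2\,{\bf s}_2\cdot{\bf s}_3].$$

For $n=4$ it reproduces the known ring exchange $5t^4W/U^3$ [13], where

$$W(a,b,c,d)=(ab)(cd)-(ac)(bd)+(ad)(bc),\qquad(ab)\equiv{\bf s}_a\cdot{\bf s}_b .$$

For the pentagon, let $W_k$ be this operator on the four sites other than $k$, taken in cyclic order. Its coefficient in Eq. (11) is

$$-4t^5m^4\int\frac{d\omega}{2\pi}\,\frac{z-v_k}{\prod_j[(z-v_j)^2-m^2]} .$$

For $j\ne k$, the derivative of the integral with respect to $v_j$ is $-2\int\frac{d\omega}{2\pi}\,\omega^2(\omega^2+m^2)^{-6}=-7/(256m^9)$. Invariance under a common shift of the potentials fixes the $v_k$ term. The part linear in $v$ is therefore

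$$H_{\rm pent}=\frac72\Big(\frac tU\Big)^5\sum_kW_k\sum_j(v_j-v_k).\tag{12}$$

For the second cluster, take the triangle $0,1,2$ and the pendant bond $0,3$, and set $m=1$. The triangle acts on site $0$ as a hybridization $-t^3(G_1G_2+G_2G_1)$. Its only part containing both ${\bf s}_1$ and ${\bf s}_2$ is the spin scalar $\Delta(z)=-2t^3(12)/(z^2-1)^2$. This shifts the energy of the dimer $0,3$ by $\int\frac{d\omega}{2\pi}\,\Delta\,{\rm tr}\,G_{00}$, where $G_{00}$ is the propagator of the dimer. The hole part of ${\rm tr}\,G_{00}$ in a dimer state of energy $E$ is

$$R=\sum_\sigma\big\langle c^\dagger_{0\sigma}(z+H-E)^{-1}c_{0\sigma}\big\rangle .$$

Write $x=1+z$, $x_i=x-v_i$ and $\delta=v_0-v_3$. For the triplet, $R_T=1/x_0+t^2/(x_0^2x_3)$ to order $t^2$. The singlet has $E=-2t^2$, and amplitudes $\sqrt2\,t/(2\pm\delta)$ for double occupancy of sites $0$ and $3$. To first order in $v$,

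$$R_S-R_T=t^2\Big[-\frac1{x_0}-\frac2{x_0^2}+\frac{2-\delta}{x_0x_3}+\frac{1-\delta}{x_3}\Big]=-t^2\delta\,F(x),\qquad F(x)=\frac1x+\frac2{x^2}+\frac2{x^3}.\tag{13}$$

This vanishes at $v=0$, so $v_1$ and $v_2$ do not enter at linear order. The particle part follows by particle-hole symmetry, and ${\rm tr}\,G_{00}$ contains $\frac14t^2\delta\,(03)\,[F(1+z)+F(1-z)]$. The residue at $z=1$ gives $\int\frac{d\omega}{2\pi}F(1+z)/(z^2-1)^2=19/32$. Restoring $m$,

$$H_{\rm pend}=-19\,(t/U)^5\,(v_0-v_3)\,(03)(12).\tag{14}$$

Every pentagon of the lattice is a trapezoid. With $h=\sqrt3/2$, one of them has the consecutive sites

$$A=(-1,0),\quad O=(0,0),\quad B=(1,0),\quad C=(\tfrac12,h),\quad D=(-\tfrac12,h).$$

The terms of Eqs. (12) and (14) supported on a rhombus are even under inversion about its center, and they cancel. With $\kappa=e(t/U)^5$, what remains is

$${\bf P}=\kappa\sum\Big[\big(0,\tfrac72h\big)\,W(A,B,C,D)-\big(\tfrac{35}4,\tfrac{21}2h\big)\,W(A,O,B,D)+(19,0)\,(AD)(OB)\Big].\tag{15}$$

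The sum runs over all translations and the twelve point-group operations, which act on both the sites and the vector coefficients.

We evaluate Eq. (15) to leading order in $1/S$, treating ${\bf s}_i={\bf S}_i/S$ as a unit vector. Let $u_i$ be its deviation in azimuth and $\vartheta_i$ its component normal to the plane. The harmonic energy is

$$H_2=\tfrac32JS^2\sum_{\bf k}\big[(1-\gamma_{\bf k})|u_{\bf k}|^2+(1+2\gamma_{\bf k})|\vartheta_{\bf k}|^2\big],\tag{16}$$

where $\gamma_{\bf k}$ is the nearest-neighbor average of $e^{i{\bf k}\cdot{\bf R}}$, and $S\vartheta_i$ is conjugate to $u_i$. This gives $\chi_1=\chi_2=2/(9\sqrt3J)$ and $c_1=\sqrt2\,c_2=3\sqrt3JS/2$. The equations of motion relate the lattice variables to the slow fields,

$$u_i=\phi-\frac{2}{9JS}{\rm Re}\big(\dot\psi\,e^{i{\bf K}\cdot{\bf R}_i}\big),\qquad\vartheta_i=\frac{\dot\phi}{9JS}+{\rm Re}\big(\psi\,e^{i{\bf K}\cdot{\bf R}_i}\big).\tag{17}$$

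All three operators in Eq. (10) are thus of the type $u\vartheta\vartheta$.

For a pair with separation ${\bf d}={\bf R}_j-{\bf R}_i$, the fluctuation of $(ij)$ through second order is

$$-\sin({\bf K}\cdot{\bf d})\,(u_j-u_i)+\vartheta_i\vartheta_j-\tfrac12\cos({\bf K}\cdot{\bf d})\,\big[(u_j-u_i)^2+\vartheta_i^2+\vartheta_j^2\big].$$

Equation (15) is a sum of products of two pairs. In four of them both pairs join different sublattices [14]. We orient their separations ${\bf d},{\bf d}'$ so that $\sin{\bf K}\cdot{\bf d}=\sin{\bf K}\cdot{\bf d}'=h$. We call ${\bf w}$ the vector coefficient, and ${\bf L}$ the midpoint of the first pair minus that of the second.

| Product | ${\bf w}$ | ${\bf d}$ | ${\bf d}'$ | ${\bf L}$ |
|---|---|---|---|---|
| $(AB)(CD)$ | $(0,\frac72h)$ | $(2,0)$ | $(-1,0)$ | $(0,-h)$ |
| $(AD)(CB)$ | $(0,\frac72h)$ | $(\frac12,h)$ | $(\frac12,-h)$ | $(-\frac32,0)$ |
| $(AD)(BO)$ | $(\frac{41}4,-\frac{21}2h)$ | $(\frac12,h)$ | $(-1,0)$ | $(-\frac54,\frac h2)$ |
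| $(DO)(AB)$ | $(\frac{35}4,\frac{21}2h)$ | $(\frac12,-h)$ | $(2,0)$ | $(-\frac14,\frac h2)$ |

Add each product to its inverted partner and sum over translations. The linear and quadratic terms cancel, as do all terms in which only one pair fluctuates. The $u\vartheta\vartheta$ part of the dipole per site is $\frac\kappa2\sum{\bf V}\,u_{{\bf k}_1}\vartheta_{{\bf k}_2}\vartheta_{{\bf k}_3}$, with ${\bf k}_1+{\bf k}_2+{\bf k}_3=0$ and

$$\begin{aligned}{\bf V}&=8h\sum{\bf w}\,\sin({\bf k}_1\cdot{\bf L})\Big[\sin\frac{{\bf k}_1\cdot{\bf d}}2\;g({\bf d}')-\sin\frac{{\bf k}_1\cdot{\bf d}'}2\;g({\bf d})\Big],\\ g({\bf d})&=\cos\frac{({\bf k}_2-{\bf k}_3)\cdot{\bf d}}2+\frac12\cos\frac{{\bf k}_1\cdot{\bf d}}2 .\end{aligned}\tag{18}$$

The sum runs over the four rows and the six point-group operations that preserve the sublattices. If ${\bf k}_2$ or ${\bf k}_3$ equals $\pm{\bf K}$, then $g({\bf d})$ is proportional to $\sin({\bf k}_1\cdot{\bf d}/2)$ and ${\bf V}$ vanishes. Each $\psi$ therefore enters through its gradient, as rotational invariance requires.

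Three limits of Eq. (18) fix the couplings. In the first, ${\bf k}_1={\bf q}$, ${\bf k}_2={\bf K}+{\bf p}$ and ${\bf k}_3=-{\bf K}+{\bf p}'$, with ${\bf q},{\bf p},{\bf p}'$ small. Then $g\simeq-h\,({\bf p}+{\bf q}/2)\cdot{\bf d}$, and the group sum gives

$$V_\alpha=-9\,\epsilon_{\alpha\beta}q_\beta\,({\bf p}\times{\bf p}')\sum_{\rm rows}({\bf d}\times{\bf d}')({\bf w}\times{\bf L})=-\tfrac{81}{16}\,\epsilon_{\alpha\beta}q_\beta\,({\bf p}\times{\bf p}').\tag{19a}$$

The four rows contribute $0$, $-\frac{63}{16}$, $-6$ and $\frac{21}2$ to the sum.

In the other two limits only rows 3 and 4 contribute, since $\sin{\bf K}\cdot{\bf L}=0,\,0,\,h,\,-h$. For ${\bf k}_2=-{\bf k}_1=-{\bf K}+{\bf p}$ and ${\bf k}_3=0$, the bracket in Eq. (18) is $\frac32\sin[{\bf k}_1\cdot({\bf d}-{\bf d}')/2]$. Hence

$${\bf V}=\tfrac{27}2\,\big[({\bf w}_3+{\bf w}_4)\cdot(\tfrac32,h)\big]\,{\bf p}=\tfrac{1539}4\,{\bf p}.\tag{19b}$$

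For ${\bf k}_1={\bf K}$ and ${\bf k}_2={\bf K}+{\bf p}$, write vectors as complex numbers. Expansion to second order in $p$ gives

$$V=-\tfrac92h\,\bar p^{\,2}\,{\rm Re}\big[w_3(d_3'^2-d_3^2)-w_4(d_4'^2-d_4^2)\big]=-\tfrac92h\big(\tfrac{15}2-\tfrac{63}2\big)\bar p^{\,2}=54\sqrt3\,\bar p^{\,2}.\tag{19c}$$

Inserting Eq. (17), dividing by the area $h$ per site and comparing with Eq. (10), we find

$$\lambda_1=-\frac{27\sqrt3}{16}\,\kappa,\qquad\lambda_2=\frac{19}{2\sqrt3}\,\frac{\kappa}{(JS)^2},\qquad\lambda_3=-\frac{3\kappa}{JS}.\tag{20}$$

Every coupling allowed by symmetry is present.

We can now evaluate the conductivity, at first for arbitrary values of the constants in Eqs. (9) and (10). A $\phi$ magnon has normalization $(2\chi_1\omega_k)^{-1/2}$ and a $\psi$ magnon $(\chi_2\omega_p)^{-1/2}$. There are two kinds of final state, and they do not interfere.

The first contains a $\phi$ magnon ${\bf k}$ and magnons ${\bf p},{\bf p}'$ from the two valleys $\pm{\bf K}$. Its amplitude is

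$$M_\alpha=\tfrac12\big[\lambda_1\epsilon_{\alpha\beta}k_\beta\,({\bf p}'\times{\bf p})+\lambda_2\,\omega_k\,(\omega_{p'}p_\alpha-\omega_pp'_\alpha)\big].\tag{21}$$

Let $c_2\mathcal E=\omega-c_1k$ be the energy of the pair, and define $\Omega^2=\mathcal E^2-k^2$ and $\Lambda=\lambda_2c_1c_2$. The kinematics of the pair is Lorentz invariant with limiting speed $c_2$. Let $\theta$ be the emission angle in its rest frame. Up to signs, the components of ${\bf M}$ along and across ${\bf k}$ are

$$\tfrac14\Lambda k\,\Omega^2\cos\theta\qquad\text{and}\qquad\tfrac14k\,\Omega\,(\lambda_1k+\Lambda\mathcal E)\sin\theta .$$

The pair phase space, including the factor $1/\omega_p\omega_{p'}$, equals $1/(2\pi c_2^3\Omega)$ and is uniform in $\theta$. A single integral over $k$ remains.

The second kind of state contains three magnons from the same valley, for which there are two choices. Here

$$|{\bf M}|^2=\lambda_3^2c_2^2\,(p_1p_2p_3)^2\,|\hat{\bf p}_1+\hat{\bf p}_2+\hat{\bf p}_3|^2 .$$

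The momenta form a triangle of semiperimeter $\ell=\omega/2c_2$. Put $p_j=\ell(1-y_j)$, so that $\sum_jy_j=1$, and let $Y_2=y_1y_2+y_2y_3+y_3y_1$ and $Y_3=y_1y_2y_3$. The triangle has area $\ell^2\sqrt{Y_3}$, and

$$p_1p_2p_3=\ell^3(Y_2-Y_3),\qquad\Big|\sum_j\hat{\bf p}_j\Big|^2=\frac{Y_2-9Y_3}{Y_2-Y_3},\qquad d^2p_1\,d^2p_2=\frac{2\pi\,p_1p_2p_3}{\ell^2\sqrt{Y_3}}\,dp_1dp_2dp_3 .$$

Regarding the $y_j$ as squared components of a unit vector turns the remaining integral into an average over the sphere:

$$\int dy_1dy_2\,\frac{(Y_2-Y_3)(Y_2-9Y_3)}{\sqrt{Y_3}}=2\pi\Big(\frac1{21}-\frac{10}{385}+\frac9{5005}\Big)=\frac{64\pi}{1365}.\tag{22}$$

We include $1/3!$ for identical magnons in the second channel, and use $|M_x|^2\to|{\bf M}|^2/2$ in both. Equation (2) then yields our main result,

$$\boxed{\;{\rm Re}\,\sigma(\omega)\simeq\Gamma\omega^7,\qquad\Gamma=\frac1{\pi\chi_2^2c_2^8}\left[\frac{I}{512\,\chi_1c_1c_2}+\frac{\lambda_3^2}{65520\,\chi_2}\right]\;}\tag{23}$$

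where, with $r=c_1/c_2$ and $\Omega_x^2=(1-rx)^2-x^2$,

$$I=\int_0^{1/(1+r)}dx\;x^2\,\Omega_x\Big\{\Lambda^2\Omega_x^2+\big[\lambda_1x+\Lambda(1-rx)\big]^2\Big\}.$$

Equation (23) involves no expansion in $t/U$ or $1/S$, and $\Gamma$ is strictly positive unless all three couplings vanish. With Eq. (20) the elementary integral is $I\simeq4.61\,\kappa^2$. Setting $S=\frac12$ gives

$${\rm Re}\,\sigma(\omega)\simeq2.4\,e^2\,(t/U)^{10}\,(\omega/J)^7 .\tag{24}$$

The number in Eq. (24), and with it our demonstration that $\Gamma\ne0$, is of leading order in $t/U$ and $1/S$. Quantum corrections at $S=\frac12$ may change it appreciably. They cannot lower the exponent, which follows from symmetry.

It remains to see what impurities do. A nonmagnetic defect breaks translation symmetry, and in general inversion, but it preserves spin rotation and time reversal. By Eq. (5), its leading dipole is

$$P_\alpha=\xi_{\alpha\beta}\,a_\beta+{\rm Re}(\zeta_\alpha b_0).\tag{25}$$

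Both coefficients are static properties of the defect. A uniform twist of the spiral induces the dipole $\xi$, and an in-plane Zeeman field induces the dipole $\zeta$. The perturbation of the spin Hamiltonian by the defect is also built from $a$ and $b$. It therefore decouples at long wavelengths and only renormalizes these coefficients.

Equation (25) emits single magnons, whose density of states is $\omega/2\pi c^2$ per branch. To first order in the density $n$ of randomly placed defects,

$${\rm Re}\,\sigma(\omega)\simeq n\,\omega^3\left\langle\frac{\xi_{xx}^2+\xi_{xy}^2}{8\chi_1c_1^4}+\frac{|\zeta_x|^2}{4\chi_2c_2^2}\right\rangle,\tag{26}$$

where the average is over defect types and orientations. In $d$ dimensions the power is $\omega^{d+1}$. An isolated site impurity retains inversion and the threefold axis, which forces $\xi=\zeta=0$. Its contribution is at most of order $\omega^5$.

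As an example, change the hopping on one bond $12$ to $t(1+\eta)$, with $\eta$ small. Let $3$ and $4$ be the two sites adjacent to both ends. The order-$t^3$ charges no longer cancel, and they give the dipole

$$3e\eta\,(t/U)^3\,({\bf s}_2-{\bf s}_1)\cdot({\bf s}_3+{\bf s}_4)$$

along the bond. Its linear part is $3\sqrt3\,e\eta(t/U)^3(u_3+u_4-u_1-u_2)$, while the transverse dipole has no linear part. Equation (17) gives $\xi=0$ and $|\zeta|=2\sqrt3\,e|\eta|(t/U)^3/JS$. If a fraction $f$ of the bonds is affected, then for $S=\frac12$

$${\rm Re}\,\sigma(\omega)\simeq192\,f\eta^2\,e^2\,(t/U)^6\,(\omega/J)^3 .\tag{27}$$

Impurities thus transfer the finite-$q$ resonances to $q=0$, as anticipated in Ref. [2], but the resulting conductivity vanishes at zero frequency.

At finite concentration, bond disorder destroys the two-dimensional order on a long length scale [15], and the magnons may localize. In the harmonic theory there is a bound that is insensitive to both effects. Displace the spins slightly from the classical ground state of the disordered sample. On each triangle, let $\ell_\triangle$ be the distance of this displacement from the nearest rigid rotation. At leading order in $t/U$ the dipole is a sum of rotation-invariant triangle terms, so its linear part obeys $|P_x^{(1)}|\le p_0\sum\ell_\triangle$ for some constant $p_0$.

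Suppose that the texture is rigid, in the sense that $H_2\ge\frac12\rho_0\sum\ell_\triangle^2$ with $\rho_0>0$. This holds in the pure magnet, whose energy is $\frac14JS^2\sum_\triangle|{\bf s}_1+{\bf s}_2+{\bf s}_3|^2$ up to a constant. It is a hypothesis for the disordered one. The static polarizability is the maximum of $2P_x^{(1)}-2H_2$, which is then at most $p_0^2/\rho_0$ per triangle. With $n_\triangle$ triangles per unit area, the Kramers-Kronig relation bounds the magnon conductivity by

$$\int_0^\infty\frac{{\rm Re}\,\sigma(\omega)}{\omega^2}\,d\omega\le\frac{\pi\,n_\triangle\,p_0^2}{2\rho_0}.\tag{28}$$

A nonzero DC limit would make the integral diverge. Harmonic magnons therefore cannot produce a bad conductor at any concentration for which the texture stays rigid. Defects with their own low-lying internal levels lie outside both Eq. (26) and Eq. (28).

In conclusion, the $120^\circ$ state of the triangular Hubbard model is a gapless insulator at zero wave vector, even without disorder. Its absorption comes from the emission of three Goldstone magnons by a four-spin dipole of order $(t/U)^5$, and it follows the $\omega^7$ law of Eq. (23). The same symmetry argument gives $\omega^{2d+3}$ for generic planar spirals on Bravais lattices. Dilute defects open a much stronger one-magnon channel, proportional to $\omega^{d+1}$, and the DC conductivity remains zero.

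---

[1] W. Kohn, Phys. Rev. **133**, A171 (1964).

[2] R. Côté and A.-M. S. Tremblay, *Spiral magnets as gapless Mott insulators*, arXiv:cond-mat/9402044.

[3] T. Grover, arXiv:2612.19847.

[4] L. Capriotti, A. E. Trumper and S. Sorella, Phys. Rev. Lett. **82**, 3899 (1999); S. R. White and A. L. Chernyshev, Phys. Rev. Lett. **99**, 127004 (2007). These studies concern the Heisenberg limit.

[5] T. Dombre and N. Read, Phys. Rev. B **39**, 6797 (1989); A. V. Chubukov, S. Sachdev and T. Senthil, J. Phys.: Condens. Matter **6**, 8891 (1994).

[6] L. N. Bulaevskii, C. D. Batista, M. V. Mostovoy and D. I. Khomskii, Phys. Rev. B **78**, 024402 (2008).

[7] T.-K. Ng and P. A. Lee, Phys. Rev. Lett. **99**, 156402 (2007).

[8] A. C. Potter, T. Senthil and P. A. Lee, Phys. Rev. B **87**, 245106 (2013).

[9] Y. Tanabe, T. Moriya and S. Sugano, Phys. Rev. Lett. **15**, 1023 (1965); J. Lorenzana and G. A. Sawatzky, Phys. Rev. B **52**, 9576 (1995).

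[10] R. Valdés Aguilar *et al.*, Phys. Rev. Lett. **102**, 047203 (2009).

[11] T. Biesner *et al.*, arXiv:2203.04343.

[12] The projected charge and $\partial H_{\rm eff}/\partial v_i$ can differ by a commutator of $H_{\rm eff}$ with a time-reversal-odd spin scalar; see also arXiv:2104.11418. At order $t^3$ the only such scalar is the chirality of a triangle. Its coefficient would have to be linear in $v_1,v_2,v_3$ and antisymmetric in the three sites, which is impossible. The difference therefore starts at order $t^7$.

[13] A. H. MacDonald, S. M. Girvin and D. Yoshioka, Phys. Rev. B **37**, 9753 (1988).

[14] The other two products do not affect Eq. (19). In $(AC)(BD)$ neither pair has a linear fluctuation. For $(AO)(BD)$ the vertex is proportional to $\sin({\bf k}_1\cdot{\bf d}/2)\sin({\bf k}_1\cdot{\bf L})\sin({\bf k}_2\cdot{\bf d}'/2)\sin({\bf k}_3\cdot{\bf d}'/2)$, with ${\bf d}'$ joining sites of one sublattice and $\sin{\bf K}\cdot{\bf L}=0$. It is of fourth order in the small momenta in the limit (19a), and of at least third order in the limits (19b) and (19c).

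[15] S. Dey, E. C. Andrade and M. Vojta, Phys. Rev. B **101**, 020411(R) (2020).
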